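\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\ent}{\mathrel{{\mathrel|\joinrel\sim}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Min}{\mathit{Min}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{A short proof of the semantic characterization of multipreference closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giordano and Gliozzi have shown that the multipreference closure (MP-closure) of a satisfiable conditional knowledge base consists of the conditionals true in all its MP-models. Their proof builds on the minimal model semantics of rational closure. In this paper we give a short proof of the same theorem from the definitions alone. The truth assignments occurring in a canonical model are those that violate no default of infinite rank, and every basis contains all such defaults. Hence bases and minimal worlds can be matched directly, without computing the rank of any world in the given model. The argument covers all satisfiable knowledge bases and all queries, and it applies to every canonical model, minimal or not.
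\end{abstract}

\begin{keyword}
Nonmonotonic Reasoning \sep Preferential semantics \sep Rational Closure \sep Multipreference Closure
\end{keyword}

\end{frontmatter}

\section{Introduction}

Kraus, Lehmann and Magidor \cite{KLM} interpret a default $A \ent B$ as saying that $B$ holds in the most normal worlds satisfying $A$. Within this framework, the rational closure of Lehmann and Magidor \cite{LM} and Pearl's System Z \cite{Pearl} rank the defaults of a knowledge base by exceptionality. Lehmann's lexicographic closure \cite{Lehmann} uses this ranking to select the best sets of defaults consistent with a premise, called its bases, and accepts what follows from all of them.

The multipreference closure (MP-closure) of Giordano and Gliozzi \cite{GG} compares sets of defaults of equal rank by inclusion, where Lehmann compares them by size. The main result of \cite{GG}, Theorem 2 there, provides it with a semantics: a conditional is in the MP-closure if and only if it is true in all MP-models. These are obtained by reordering the worlds of the minimal canonical ranked models, which characterize rational closure \cite{GGOP}.

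Both directions of the original proof have to find a world with prescribed properties in such a model. They do so by determining the rank of an auxiliary formula, and then appealing to the correspondence from \cite{GGOP} between ranks in the rational closure and ranks in minimal canonical models.

In this paper we show that this correspondence is not needed. An MP-model retains only the worlds and the valuation of the model it comes from, so it is enough to know which truth assignments occur in a canonical model. They are the assignments that violate no default of infinite rank. Since every basis contains all these defaults, every assignment satisfying a basis is available as a world. The theorem then follows by a maximality argument of the kind used by Lehmann \cite{Lehmann} and by Benferhat et al.\ \cite{BCDLP}. The whole proof consists of two lemmas and one proposition, and it assumes no earlier result.

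The paper is organized as follows. Section \ref{sec:RC} recalls the ranking of defaults and describes the canonical models. Section \ref{sec:MP} recalls the MP-closure and proves the characterization theorem. Section \ref{sec:related} compares the proof with earlier work and gives the origin of its ingredients, and Section \ref{sec:concl} contains the conclusions.

\section{The rational closure ranking and canonical models}\label{sec:RC}

In this section we fix the setting, which is that of \cite{GG}, and determine the worlds of a canonical model.

Formulas are built from a finite set $\mathit{ATM}$ of propositional variables. A \emph{knowledge base} $K$ is a finite set of conditionals $F \ent H$, called \emph{defaults}. For $D \subseteq K$, we let $\tilde D = \{F \rightarrow H \mid F \ent H \in D\}$. We say that $D$ is \emph{consistent with} a formula $F$ if $\tilde D \cup \{F\}$ is classically satisfiable.

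Throughout, we fix $K$ and a query $A \ent B$, and consider formulas over the variables occurring in them. An \emph{assignment} is a truth assignment to these variables.

\begin{definition}[Preferential and ranked models]
A \emph{preferential model} is a triple $\M = \langle \W, <, v\rangle$, where $\W \neq \emptyset$ is a set of worlds, $v : \W \to 2^{\mathit{ATM}}$ is a valuation, and $<$ is a smooth strict partial order on $\W$. Here, writing $\Min_<(F)$ for the set of minimal worlds among those satisfying $F$, \emph{smooth} means that every world satisfying $F$ belongs to $\Min_<(F)$ or lies above one of its elements. We write $\M \models F \ent H$ if all worlds in $\Min_<(F)$ satisfy $H$.

$\M$ is \emph{ranked} if $x<y$ implies $x<z$ or $z<y$, for all $x,y,z \in \W$. It is a \emph{model of} $D \subseteq K$ if it satisfies all defaults in $D$, and $K$ is \emph{satisfiable} if it has a model.
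\end{definition}

As in \cite{GG}, ranked models are taken to be finite. Smoothness is automatic for finite models. Each world determines an assignment, which is said to \emph{occur} in the model. When we use an assignment as a world, the remaining variables of $\mathit{ATM}$ are set to false.

We will use the following observation twice. Let $\M$ be a model of $D$, and let $G$ be a formula implied by each antecedent in $D$. Then
\begin{equation}\label{eq:min}
\text{every } w \in \Min_<(G) \text{ satisfies } \tilde D.
\end{equation}
Indeed, if $w$ satisfies the antecedent $F$ of some $F \ent H \in D$, then $w \in \Min_<(F)$, because any $F$-world below $w$ would be a $G$-world. So $w$ satisfies $H$.

\begin{definition}[Exceptionality and rank \cite{LM}]
A formula $F$ is \emph{exceptional} for $D \subseteq K$ if every preferential model of $D$ satisfies $\top \ent \neg F$. Let $C_0 = K$, and let $C_{i+1}$ consist of the defaults in $C_i$ whose antecedent is exceptional for $C_i$. The \emph{rank} of $F$ is the least $i$ such that $F$ is not exceptional for $C_i$, and is $\infty$ if there is none. The rank of a default is that of its antecedent.
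\end{definition}

By induction, $C_i$ is the set of defaults of rank at least $i$. As $K$ is finite, the sequence $C_0 \supseteq C_1 \supseteq \cdots$ is eventually constant. Its final value $C_\infty$ is the set of defaults of rank $\infty$. The next lemma is due to Lehmann and Magidor \cite{LM}; we include its proof.

\begin{lemma}\label{lem:exc}
A formula $F$ is not exceptional for $D \subseteq K$ if and only if $D$ is consistent with $F$. In particular, $F$ has finite rank if and only if $C_\infty$ is consistent with $F$.
\end{lemma}

\begin{proof}
If $F$ is not exceptional, it holds at a world in $\Min_<(\top)$ in some model of $D$, and this world satisfies $\tilde D$ by (\ref{eq:min}). Conversely, an assignment satisfying $\tilde D \cup \{F\}$ is a one-world model of $D$ in which $\top \ent \neg F$ fails. The last claim follows because every $C_i$ contains $C_\infty$, and some $C_i$ equals it. \hfill $\Box$
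\end{proof}

\begin{definition}[Minimal canonical ranked models \cite{GGOP}]
An assignment $u$ is \emph{compatible} with $K$ if there is no formula $F$, true under $u$, such that all models of $K$ satisfy $F \ent \bot$.\footnote{The models here may be taken to be all preferential models or only the ranked ones. The proof of Lemma \ref{lem:can} is valid under both readings.} A model of $K$ is \emph{canonical} if every compatible assignment occurs in it.

For a ranked model $\M$, let $k_\M(w)$ be the length of a longest descending chain starting at $w$. A canonical ranked model $\M$ of $K$ is \emph{minimal} if no canonical ranked model $\M'$ of $K$, with the same worlds and valuation, has $k_{\M'}(w) \leq k_\M(w)$ for all $w$, with strict inequality for some $w$. The set of minimal canonical ranked models of $K$ is denoted by $\Min_{RC}(K)$.
\end{definition}

By smoothness, a model satisfies $F \ent \bot$ exactly when it has no $F$-world. Since each assignment is described by a conjunction of literals, an assignment is compatible with $K$ exactly when it occurs in some model of $K$.

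\begin{lemma}\label{lem:can}
Let $K$ be satisfiable. The assignments occurring in any canonical model of $K$ are exactly those satisfying $\tilde C_\infty$. Moreover, $\Min_{RC}(K) \neq \emptyset$.
\end{lemma}

\begin{proof}
Let $U$ be the set of assignments satisfying $\tilde C_\infty$.

\emph{Only assignments in $U$ occur in models of $K$.} Let $G$ be the disjunction of the antecedents in $C_\infty$ (or $\bot$, if there are none). Suppose that a model of $K$ has a $G$-world. By smoothness there is some $w \in \Min_<(G)$, and $w$ satisfies $\tilde C_\infty$ by (\ref{eq:min}). As $w$ also satisfies an antecedent in $C_\infty$, that antecedent has finite rank by Lemma \ref{lem:exc}, a contradiction. So all worlds falsify $G$, and hence satisfy $\tilde C_\infty$. In particular, $U \neq \emptyset$.

\emph{All assignments in $U$ occur in one ranked model of $K$.} For $u \in U$, let $z(u)$ be the least $i$ such that $u$ satisfies $\tilde C_i$. Let $\Z$ be the ranked model with set of worlds $U$ in which $u<u'$ iff $z(u)<z(u')$. Take $F \ent H \in K$ and $u \in \Min_<(F)$. No $C_j$ with $j<z(u)$ is consistent with $F$, since a witnessing assignment would be an $F$-world of $\Z$ below $u$. By Lemma \ref{lem:exc}, $F \ent H$ belongs to $C_{z(u)}$, so $u$ satisfies $H$. Thus $\Z$ is a model of $K$.

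It follows that $U$ is the set of compatible assignments, which gives the first claim and shows that $\Z$ is canonical. Among the canonical ranked models $\M$ of $K$ with the worlds and valuation of $\Z$, one with least $\sum_w k_\M(w)$ is minimal. \hfill $\Box$
\end{proof}

\section{The MP-closure revisited}\label{sec:MP}

In this section we recall from \cite{GG} the two descriptions of the MP-closure, by bases and by models, and prove that they agree.

\subsection{The MP-closure construction}

For $D \subseteq K$ and $i \in \mathbb{N} \cup \{\infty\}$, let $D^i$ be the set of defaults of rank $i$ in $D$. The symbol $\subset$ denotes strict inclusion.

\begin{definition}[MP-seriousness ordering]
For $D,E \subseteq K$, we let $D \prec E$ if there is an $i \in \mathbb{N} \cup \{\infty\}$ such that $D^i \subset E^i$ and $D^j = E^j$ for all $j>i$.
\end{definition}

This is the relation $\prec^{MP}$ of \cite{GG}. As a lexicographic product of inclusion orders, it is a strict partial order. It has the following three properties:
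\begin{itemize}
\item[(O1)] if $D \subset E$, then $D \prec E$;
\item[(O2)] if $C_\infty \not\subseteq D$, then $D \prec C_\infty$;
\item[(O3)] $D \prec E$ if and only if $K \setminus E \prec K \setminus D$.
\end{itemize}
For (O1), take the highest rank at which $D$ and $E$ differ. For (O2), take $i=\infty$. For (O3), note that complementation reverses inclusion within each rank.

\begin{definition}[MP-basis and MP-closure]\label{def:closure}
If $A$ has finite rank, an \emph{MP-basis} for $A$ is a $\prec$-maximal element among the subsets of $K$ consistent with $A$. A formula of rank $\infty$ has no MP-basis. The conditional $A \ent B$ is in the \emph{MP-closure} of $K$ if $\tilde D \cup \{A\} \models B$ for every MP-basis $D$ for $A$.
\end{definition}

\subsection{A short proof of the semantic characterization}

A world $w$ \emph{violates} $F \ent H$ if it satisfies $F \wedge \neg H$. Let $V(w)$ be the set of defaults in $K$ that $w$ violates, and let $S(w) = K \setminus V(w)$. Thus $w$ satisfies $\tilde D$ if and only if $D \subseteq S(w)$.

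\begin{definition}[MP-models]
For a model $\M = \langle \W,<,v\rangle$ of $K$, let $\F(\M) = \langle \W,<',v\rangle$, where $x <' y$ iff $V(x) \prec V(y)$. The \emph{MP-models} of $K$ are the structures $\F(\M)$ with $\M \in \Min_{RC}(K)$.
\end{definition}

The relation $<'$ is a strict partial order. It is smooth, because $K$ has finitely many subsets and so $<'$ has no infinite chains. By (O3),
\begin{equation}\label{eq:order}
x <' y \quad \text{iff} \quad S(y) \prec S(x).
\end{equation}

\begin{proposition}\label{prop:main}
Let $\M$ be a canonical model of $K$. In $\F(\M)$, the assignments of the worlds in $\Min_{<'}(A)$ are exactly those that satisfy $\tilde D \cup \{A\}$ for some MP-basis $D$ for $A$.
\end{proposition}

\begin{proof}
(1) Let $D$ be an MP-basis for $A$, and let $u$ satisfy $\tilde D \cup \{A\}$. As $A$ has finite rank, $C_\infty$ is consistent with $A$ by Lemma \ref{lem:exc}. So $C_\infty \subseteq D$, by (O2) and the maximality of $D$. By Lemma \ref{lem:can}, $u$ is the assignment of a world $x$. The set $S(x)$ contains $D$ and is consistent with $A$, so $S(x) = D$ by (O1). By (\ref{eq:order}), an $A$-world $y <' x$ would give a set $S(y) \succ D$ consistent with $A$, which is impossible. Hence $x \in \Min_{<'}(A)$.

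(2) Let $w \in \Min_{<'}(A)$. By Lemma \ref{lem:can}, $w$ satisfies $\tilde C_\infty$, so $A$ has finite rank by Lemma \ref{lem:exc}. As $S(w)$ is consistent with $A$ and $K$ is finite, there is an MP-basis $D$ with $S(w) = D$ or $S(w) \prec D$. Part (1), applied to any assignment satisfying $\tilde D \cup \{A\}$, gives an $A$-world $x$ with $S(x) = D$. By (\ref{eq:order}), $S(w) \prec D$ would mean $x <' w$. Hence $S(w) = D$, and $w$ satisfies $\tilde D \cup \{A\}$. \hfill $\Box$
\end{proof}

\begin{theorem}[Characterization of the MP-closure {\cite[Theorem 2]{GG}}]\label{thm:main}
Let $K$ be a satisfiable knowledge base. Then $A \ent B$ is true in all MP-models of $K$ if and only if it is in the MP-closure of $K$.
\end{theorem}

\begin{proof}
Let $\N$ be any MP-model. By Proposition \ref{prop:main}, $\N \models A \ent B$ if and only if $B$ holds under every assignment satisfying $\tilde D \cup \{A\}$ for some MP-basis $D$ for $A$. This says that $A \ent B$ is in the MP-closure. Since an MP-model exists by Lemma \ref{lem:can}, the theorem follows. \hfill $\Box$
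\end{proof}

Antecedents of rank $\infty$ need no separate treatment: for them, both sets in Proposition \ref{prop:main} are empty.

\begin{example}
Let $K$ consist of the defaults:
\begin{quote}
1. $\mathit{Bird} \ent \mathit{Fly}$\\
2. $\mathit{Bird} \ent \mathit{Wings}$\\
3. $\mathit{Penguin} \ent \neg \mathit{Fly}$\\
4. $\mathit{Penguin} \wedge \neg \mathit{Bird} \ent \bot$
\end{quote}
Their ranks are $0$, $0$, $1$ and $\infty$. By Lemma \ref{lem:can}, the assignments occurring in a canonical model are the twelve that satisfy $\mathit{Penguin} \rightarrow \mathit{Bird}$. Four of them satisfy $\mathit{Penguin}$, and the corresponding sets $S(w)$ are
\[
\{1,4\} \prec \{1,2,4\} \prec \{3,4\} \prec \{2,3,4\}.
\]
The last set is the only MP-basis for $\mathit{Penguin}$. It comes from the minimal $\mathit{Penguin}$-worlds, in which the penguin has wings and does not fly. The formula $\mathit{Penguin} \wedge \neg \mathit{Bird}$ has no world and no MP-basis, so it has every consequence under both descriptions.
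\end{example}

\subsection{Some consequences}

Proposition \ref{prop:main} concerns each canonical model separately, and it does not require the model to be minimal or ranked. This yields two further results of \cite{GG} at once.

\begin{corollary}\label{cor:pref}
Let $K$ be satisfiable. All MP-models of $K$ agree on the query $A \ent B$, and the MP-closure of $K$ is the set of conditionals true in a single finite preferential model.
\end{corollary}

\begin{proof}
The first claim was shown in the proof of Theorem \ref{thm:main}. For the second, construct $\Z$ as in Lemma \ref{lem:can}, for a query that mentions all variables in $\mathit{ATM}$. Its worlds are all the valuations satisfying $\tilde C_\infty$, so it is canonical for every query. Proposition \ref{prop:main} then applies to $\F(\Z)$ for every query. \hfill $\Box$
\end{proof}

The conditionals true in a preferential model are closed under the rules of system $\mathbf{P}$ \cite{KLM}, so the MP-closure is a preferential consequence relation.

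Observe also that the proof uses nothing about $\prec$ except that it is a strict partial order satisfying (O1)--(O3). Lehmann's ordering, which compares $|D^i|$ with $|E^i|$, is another such order. The same argument therefore applies to the variant of lexicographic closure in which antecedents of rank $\infty$ have every consequence \cite[Section 6]{Lehmann}.

\section{Comparison with related approaches}\label{sec:related}

The closest earlier work is the original proof in \cite{GG}. It rests on three outside results: the existence of minimal canonical models \cite{GGOP}, the equality between the rank of a formula and its rank in such a model \cite{GGOP}, and the equivalence recalled in Lemma \ref{lem:exc} \cite{LM}. Each direction computes the rank of a formula of the form $\bigwedge \tilde D \wedge A \wedge \neg B$ or $\bigwedge \tilde D \wedge A$ in order to obtain a world, and then compares sets of defaults rank by rank. The agreement of all MP-models is established afterwards by a separate argument.

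Here the first and third of those results are proved in a few lines, and the second is not used. The two rank computations are replaced by the single inclusion $C_\infty \subseteq D$, and the two comparisons by (O1) and (O3). The witness world is found only once, in part (1) of Proposition \ref{prop:main}, and part (2) reuses it.

The individual ingredients have well-known sources. The model $\Z$ is Pearl's ranking \cite{Pearl}, restricted to the assignments satisfying $\tilde C_\infty$. That the formulas of infinite rank are those true at no world of any model is known from the study of rational closure \cite{LM,GGOP,Britz}; Lemma \ref{lem:can} is a form of this fact for assignments. The idea of matching a basis with the set of defaults satisfied by a world is used by Lehmann \cite{Lehmann} for his ordering by size. Orderings by inclusion go back to Brewka's preferred subtheories \cite{Brewka} and were studied by Benferhat et al.\ \cite{BCDLP}. We claim no novelty for these ideas. What we add is the observation that, through (O2), they suffice for the full theorem, so that the minimal model semantics of rational closure can be left out of the proof.

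System W, due to Komo and Beierle \cite{KB}, is defined directly by the order $<'$ on all assignments, for knowledge bases with $C_\infty = \emptyset$. Haldimann and Beierle \cite{HB} showed that it coincides with the MP-closure in that case, and Haldimann et al.\ \cite{HBKM} extended system W to knowledge bases that make some worlds infeasible. The structure $\F(\Z)$ of Corollary \ref{cor:pref} is essentially their ordering of the feasible worlds. To our knowledge, these works connect system W with the MP-closure through MP-models, and so rely on Theorem \ref{thm:main} rather than prove it.

For the description logic $\mathcal{ALC}$, Giordano and Gliozzi \cite{GGskept} characterize the MP-closure by models with two preference relations. That result concerns a different semantics, and we do not address it here.

\section{Conclusions}\label{sec:concl}

We have given a self-contained proof of the semantic characterization of the propositional MP-closure, for all satisfiable finite knowledge bases. It shows that canonicity is the only property of the models of rational closure that the correspondence between bases and minimal worlds depends on. Canonicity fixes the assignments that occur in a model, and the priority of the defaults of infinite rank guarantees that these include every assignment satisfying a basis.

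\begin{thebibliography}{99}

\bibitem{BCDLP}
S.~Benferhat, C.~Cayrol, D.~Dubois, J.~Lang, H.~Prade.
Inconsistency management and prioritized syntax-based entailment.
In \emph{Proc.\ IJCAI}, 1993.

\bibitem{Brewka}
G.~Brewka.
Preferred subtheories: an extended logical framework for default reasoning.
In \emph{Proc.\ IJCAI}, 1989.

\bibitem{Britz}
K.~Britz, G.~Casini, T.~Meyer, K.~Moodley, U.~Sattler, I.~Varzinczak.
Theoretical foundations of defeasible description logics.
arXiv:1904.07559, 2019.

\bibitem{GG}
L.~Giordano, V.~Gliozzi.
A reconstruction of multipreference closure.
\emph{Artificial Intelligence} 290:103398, 2021. arXiv:1905.03855.

\bibitem{GGskept}
L.~Giordano, V.~Gliozzi.
Reasoning about exceptions in ontologies: from the lexicographic closure to the skeptical closure.
arXiv:1807.02879, 2018.

\bibitem{GGOP}
L.~Giordano, V.~Gliozzi, N.~Olivetti, G.~L.~Pozzato.
Semantic characterization of rational closure: from propositional logic to description logics.
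\emph{Artificial Intelligence} 226:1--33, 2015.

\bibitem{HB}
J.~Haldimann, C.~Beierle.
Characterizing multipreference closure with system W.
In \emph{Proc.\ Scalable Uncertainty Management (SUM)}, 2022.

\bibitem{HBKM}
J.~Haldimann, C.~Beierle, G.~Kern-Isberner, T.~Meyer.
Conditionals, infeasible worlds, and reasoning with system W.
In \emph{Proc.\ FLAIRS}, 2023.

\bibitem{KB}
C.~Komo, C.~Beierle.
Nonmonotonic inferences with qualitative conditionals based on preferred structures on worlds.
arXiv:2005.12713, 2020.

\bibitem{KLM}
S.~Kraus, D.~Lehmann, M.~Magidor.
Nonmonotonic reasoning, preferential models and cumulative logics.
\emph{Artificial Intelligence} 44:167--207, 1990.

\bibitem{Lehmann}
D.~Lehmann.
Another perspective on default reasoning.
\emph{Annals of Mathematics and Artificial Intelligence} 15:61--82, 1995. arXiv:cs/0203002.

\bibitem{LM}
D.~Lehmann, M.~Magidor.
What does a conditional knowledge base entail?
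\emph{Artificial Intelligence} 55:1--60, 1992.

\bibitem{Pearl}
J.~Pearl.
System Z: a natural ordering of defaults with tractable applications to nonmonotonic reasoning.
In \emph{Proc.\ TARK}, 1990.

\end{thebibliography}

\end{document}
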